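# Exact first-passage statistics for target search by active Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-passage properties of an active Brownian particle (ABP) at an absorbing wall have so far been computed in limiting regimes or by perturbation theory. We obtain the exact joint law of the first-passage time and the angle of arrival, in Laplace space, for every initial distance and orientation and in every dimension $d\ge2$. This gives the mean search time at any resetting rate, the full crossover between the persistence exponents $1/4$ and $1/2$, and the exact long-time amplitude of the survival probability. It also gives the first correction to the diffusive search time for a smooth target of any shape. For direction reversing particles we prove a sum rule for the survival probability near the wall, valid at every reversal rate.

## 1 Introduction

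A bacterium must reach a surface before it can colonize it, and a self-propelled colloid must reach a site before it can deliver its cargo. The duration of such a search is a first-passage time $\tau$. Its statistics are contained in the survival probability $Q(t)=\mathrm{Prob}(\tau>t)$, or equivalently in $\tilde F(s)=\langle e^{-s\tau}\rangle=1-s\tilde Q(s)$, where a tilde denotes the Laplace transform in time.

For a Brownian searcher with diffusion constant $D$ at distance $y$ from a wall, $Q\simeq y/\sqrt{\pi Dt}$ at late times, so the mean search time is infinite. Returning the searcher to its initial state at rate $r$ makes the mean finite [2]:

$$T_r=\frac1r\left[\frac1{\tilde F(r)}-1\right].\tag{1}$$

Active searchers remember their direction of motion, which makes $\tilde F$ harder to find. It is known exactly for the one-dimensional run-and-tumble particle (RTP) [3]. For the ABP, the review of Basu, Sabhapandit and Santra [1] gives two limits. A particle started close and parallel to the wall behaves at short times like the random acceleration process (RAP), with $Q\sim y^{1/6}t^{-1/4}$, and at long times it diffuses [4]. A scaling form joining these limits is proposed there, but the scaling function is not determined. The time $T_r$ is obtained only when resetting is much faster than rotational diffusion. Later studies add translational noise, and either expand in small Péclet number [5–7] or neglect rotational diffusion [7].

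In this paper we solve the ABP model of Ref. [1] without approximation. The main result is Eq. (13) in Sec. 2. From it and its derivation we obtain the crossover function (16), the long-time amplitude (20), and the search times (22) and (24) for a wall and for a finite target. Section 3 proves the sum rule (28) for direction reversing particles. We close with open problems, and the Appendix supplies the technical steps.

## 2 Active Brownian particles

An ABP in $d\geq 2$ dimensions obeys $\dot{\boldsymbol r}=v_0\hat{\boldsymbol n}$, where $\hat{\boldsymbol n}$ diffuses on the unit sphere with generator $D_R\Delta_S$. We measure time in units of $1/D_R$ and length in units of $v_0/D_R$. The effective diffusion constant is then $D=1/[d(d-1)]$.

Let $y$ be the distance from the wall. The normal velocity $z=\dot y$ is a diffusion on $[-1,1]$ with generator

$$L=\frac1w\,\partial_z(1-z^2)\,w\,\partial_z,\qquad w(z)=(1-z^2)^{(d-3)/2}.\tag{2}$$

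Its stationary density is $w/(2m)$, where $m=\int_0^1w\,dz$, and $Lz=-(d-1)z$. In two dimensions, $z=\sin\theta$, $L=\partial_\theta^2$ and $m=\pi/2$.

### 2.1 Survival probability

Let the particle start from $(y,z)$ with $y>0$. For $s>0$ and a bounded function $\varphi$, define

$$u(y,z)=\big\langle e^{-s\tau}\varphi(|z(\tau)|)\big\rangle .$$

The choice $\varphi=1$ gives $\tilde F(y,z,s)$. The backward Fokker–Planck equation is

$$z\,\partial_yu+Lu=su .\tag{3}$$

The difficulty is that $u(0,z)$ is prescribed only for $z<0$. We first compute $u(y,0)$ by decomposing the trajectory, and then use Eq. (3) to restore the dependence on $z$.

**Two spectra.** Let $G(z;p)=\sum_{i\ge0}a_i(1-z)^i$ be the solution of $LG=(s+pz)G$ that is regular at $z=1$. With $a_{-1}=0$ and $a_0=1$,

$$(i+1)(2i+d-1)\,a_{i+1}=[\,i(i+d-2)+s+p\,]\,a_i-p\,a_{i-1}.\tag{4}$$

For $d=2$ this is a Mathieu function. Suppressing the dependence on $s$, we set

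$$g_p(z)=\frac{G(z;p)}{G(0;p)},\qquad \Phi(p)=-g_p'(0),\qquad \Psi(p)=\Phi(p)+\Phi(-p).$$

The first spectrum belongs to the Sturm–Liouville problem $(s-L)e=\mu ze$ on $[0,1]$, with $e(0)=0$ and $e$ regular at $z=1$. Its eigenvalues $0<\mu_1<\mu_2<\cdots$ are the roots of $G(0;-\mu)=0$. Its eigenfunctions $e_j\propto G(z;-\mu_j)$ form an orthonormal basis for the product $(f,g)=\int_0^1fg\,zw\,dz$. Writing $\beta_j=e_j'(0)\neq0$, integration by parts gives

$$\Phi(p)=\int_0^1(s+pz)g_pw\,dz=\Phi(0)+p\,(g_p,g_0),\qquad (g_p,e_j)=\frac{\beta_j}{p+\mu_j}.\tag{5}$$

By Parseval's identity, $\sum_j\beta_j^2/\mu_j^2<\infty$ and

$$\Phi(p)=\Phi(0)+\sum_j\frac{\beta_j^2}{\mu_j}\frac{p}{p+\mu_j},\qquad \Psi(p)=2\Phi(0)-2\sum_j\frac{\beta_j^2}{\mu_j}\frac{p^2}{\mu_j^2-p^2}.\tag{6}$$

As a function of $p^2$, $\Psi$ is non-real off the real axis, is positive for $p^2\le0$, and has negative derivative between its poles. Its zeros $p=\pm k_n$ are therefore real and simple, with

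$$0<k_1<\mu_1<k_2<\mu_2<\cdots .\tag{7}$$

These zeros form the second spectrum. The condition $\Psi(k)=0$ says that $g_k(z)$ on $z>0$ joins smoothly to $g_{-k}(-z)$ on $z<0$. Hence $\pm k_n$ are all the eigenvalues of $Lf=(s+kz)f$ on $[-1,1]$. The eigenfunctions are $f_n(\pm z)$, where $f_n=g_{k_n}$.

Hadamard's factorization (Appendix A) now gives

$$\frac{\Psi(0)}{\Psi(p)}=X(p)X(-p),\qquad X(p)=\prod_{n\ge1}\frac{1+p/\mu_n}{1+p/k_n}.\tag{8}$$

**Decomposition of the trajectory.** Start from $z=0$ and cut the path at the zeros of $z(t)$. Indexed by the local time at $z=0$, the excursions form a Poisson point process. Let $\mathcal N$ be the intensity measure of the positive excursions; the negative ones are their mirror images. Denote the duration of an excursion by $R$, and its displacement by $A(t)=\int_0^tz\,dt'$.

We use three standard facts about excursions of one-dimensional diffusions [8]. The measure $\mathcal N$ is Markovian. It is invariant under time reversal. Its occupation measure is $w\,dz$ when local time is normalized as the occupation density at $z=0$.

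For $\mathrm{Re}\,p\ge0$, the Feynman–Kac formula identifies $g_p(z)$ with the mean of $\exp[-\int(s+pz)dt]$, integrated up to the first zero. Reversing the excursion and applying the Markov property, we get for any bounded $\psi$

$$\mathcal N\left[\int_0^R\psi(z(t))\,e^{-st-pA(t)}\,dt\right]=\int_0^1\psi\,g_p\,w\,dz .\tag{9}$$

In particular, $\psi=s+pz$ gives $\mathcal N[1-e^{-sR-pA(R)}]=\Phi(p)$.

Now mark the time axis with Poisson points of rate $s$, and stop the particle at the first mark $t_s$. The first marked excursion occurs at a local time $\zeta$ that is exponential with rate $\Psi(0)=2\Phi(0)$. The displacements of the unmarked excursions add up to a symmetric Lévy process $Y$ with exponent $\Psi(ik)-\Psi(0)$. The process $Y$, the time $\zeta$ and the marked excursion are independent. Thus $\langle e^{ikY(\zeta)}\rangle=\Psi(0)/\Psi(ik)$.

Put $I=-\inf_{l\le\zeta}Y(l)$ and $J=Y(\zeta)+I$. The Wiener–Hopf theorem [9, §45] states that $I$ and $J$ are independent. It also states that the laws of $-I$ and $J$ give the unique factorization of the law of $Y(\zeta)$ into driftless infinitely divisible laws on the two half-lines.

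The function $X$ is the Laplace transform of such a law, because its Lévy density $x^{-1}\sum_n(e^{-k_nx}-e^{-\mu_nx})$ is positive by Eq. (7). Equation (8) therefore implies

$$\langle e^{-pI}\rangle=\langle e^{-pJ}\rangle=X(p).\tag{10}$$

Each factor of $X$ describes a variable that is either zero or exponential. Since $X(\infty)=0$ (Appendix B), $I$ and $J$ are positive and have continuous distributions.

Let $\lambda(x)$ be the rate at which negative excursions starting at height $x$ reach the wall before being marked, each weighted by $\varphi(|z|)$ at arrival. Changing variable from $x$ to $t$ through $x=A(t)$, and using Eq. (9) with $\psi=z\varphi$, we find $\int_0^\infty e^{-px}\lambda(x)dx=(g_p,\varphi)$. By Eq. (5),

$$\lambda(x)=\sum_j\beta_j\,(e_j,\varphi)\,e^{-\mu_jx}.\tag{11}$$

The series converges in $L^1$, since the Cauchy–Schwarz inequality gives $\sum_j|\beta_j(e_j,\varphi)|/\mu_j<\infty$.

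The height is monotone during each excursion. The particle has thus avoided the wall up to local time $l$ precisely when $y+Y$ has stayed positive. We integrate over the local time at which the absorbed excursion starts, with weight $e^{-\Psi(0)l}$ for the absence of earlier marks:

$$u(y,0)=\frac1{\Psi(0)}\big\langle\Theta(y-I)\,\lambda(y-I+J)\big\rangle .$$

Equations (10) and (11) turn this into

$$\int_0^\infty e^{-py}u(y,0)\,dy=\frac{X(p)}{2\Phi(0)}\sum_j\frac{\beta_j\,(e_j,\varphi)\,X(\mu_j)}{p+\mu_j}.\tag{12}$$

**The solution.** Appendix C shows that every bounded solution of Eq. (3) has the form $\sum_nc_ne^{-k_ny}f_n(z)$. Since $f_n(0)=1$, the coefficient $c_n$ is the residue of Eq. (12) at $p=-k_n$. We arrive at

$$\boxed{\;\big\langle e^{-s\tau}\varphi(|z(\tau)|)\big\rangle=\sum_{n\ge1}c_n\,e^{-k_ny}f_n(z),\qquad c_n=\frac{X_n}{2\Phi(0)}\sum_{j\ge1}\frac{\beta_j\,(e_j,\varphi)\,X(\mu_j)}{\mu_j-k_n}\;}\tag{13}$$

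where

$$X_n=k_n\Big(1-\frac{k_n}{\mu_n}\Big)\prod_{i\ne n}\frac{1-k_n/\mu_i}{1-k_n/k_i}.$$

This holds for all $s>0$, $y>0$ and $z\in[-1,1]$. The series converges absolutely, and uniformly for $y$ bounded away from zero. All its ingredients come from the single recursion (4).

**Crossover near the wall.** We now take $z=0$ and $y\to0$. Let $W$ be the distance covered in the marked excursion up to $t_s$. Equation (9) with $\psi=s$ gives

$$\omega(p)\equiv\langle e^{-pW}\rangle=\frac{s}{\Phi(0)}\int_0^1g_pw\,dz .$$

This last stretch is equally likely to point toward or away from the wall, so

$$s\tilde Q(y,0,s)=\tfrac12\mathrm{Prob}(I<y)+\tfrac12\mathrm{Prob}(I<y,\;W<J+y-I).\tag{14}$$

The last probability, divided by $\mathrm{Prob}(I<y)$, lies between $\mathrm{Prob}(W<J)$ and $\mathrm{Prob}(W<J+y)$. Appendix B shows that, as $y\to0$,

$$\mathrm{Prob}(I<y)\simeq C\sqrt{\Phi(0)}\;y^{1/6},\qquad C=\frac{2\cdot6^{1/3}}{\Gamma(1/3)}.\tag{15}$$

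It follows that $y^{-1/6}\tilde Q(y,0,s)$ has a limit. Appendix B also shows that $\mathcal F(t)=\lim_{y\to0}y^{-1/6}Q(y,0,t)$ exists for every $t>0$. This proves the scaling form proposed in Refs. [1,4], and the scaling function is given by

$$\boxed{\;\tilde{\mathcal F}(s)=C\,\chi(s)\,\frac{\sqrt{\Phi(0)}}{s}\;}\tag{16}$$

with $\chi=\frac12+\frac12\mathrm{Prob}(W<J)\in[\frac12,1]$. Fourier inversion gives the explicit form

$$\chi(s)=\frac34+\frac1{2\pi}\int_0^\infty\frac{dk}k\,\mathrm{Im}\big[X(-ik)\,\omega(ik)\big].$$

At $p=0$ the series (4) is ${}_2F_1\big(\xi_+,\xi_-;\frac{d-1}2;\frac{1-z}2\big)$, where $\xi_++\xi_-=d-2$ and $\xi_+\xi_-=s$. Gauss's summation formula at argument $1/2$ then gives

$$\Phi(0)=2\prod_\pm\frac{\Gamma\big((\xi_\pm+1)/2\big)}{\Gamma(\xi_\pm/2)}.$$

For $d=2$ this equals $\sqrt s\tanh(\pi\sqrt s/2)$, so that

$$\tilde{\mathcal F}(s)=C\,\chi(s)\,s^{-3/4}\sqrt{\tanh(\pi\sqrt s/2)}\,.\tag{17}$$

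This is of order $s^{-3/4}$ at large $s$ and $s^{-1/2}$ at small $s$, corresponding to the two persistence exponents.

The RAP provides an independent check of the constant $C$. The quantity $1-\chi$ is the probability that the minimum of $y(t)$ occurs at the final time. For the RAP this probability is $1-\sqrt{3/8}$ [10]. Inserting $\chi=\sqrt{3/8}$ in Eq. (17) at large $s$ gives the prefactor $3^{5/6}/[2^{1/6}\Gamma(1/3)]$. This is exactly the value derived in Ref. [1] from Burkhardt's solution [11].

**Long times.** As $s\to0$, perturbation theory for the simple top eigenvalue of $L-kz$ gives

$$k_1\simeq\sqrt{s/D},\qquad f_1(z)=1-\frac{k_1z}{d-1}+O(k_1^2),$$

uniformly in $z$. The process $e^{-st-k_1y(t)}f_1(z(t))$ is a bounded martingale up to $\tau$, so $e^{-k_1y}f_1(z)=\langle e^{-s\tau}f_1(z(\tau))\rangle$. At order $k_1^0$ this identity shows that $\tau$ is almost surely finite. At order $k_1$ it gives

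$$\lim_{s\to0}\frac{1-\tilde F}{k_1}=h(y,z)\equiv y+\frac z{d-1}+B(y,z),\qquad B=\frac{\langle|z(\tau)|\rangle}{d-1}.\tag{18}$$

Since $Q$ is monotone in $t$, Karamata's Tauberian theorem [12] yields

$$\lim_{t\to\infty}\sqrt{\pi Dt}\;Q(y,z,t)=h(y,z).\tag{19}$$

Appendix D evaluates $B$. With all spectral data taken at $s=0$, where $k_1=0$, the result is

$$h(y,z)=y+\frac z{d-1}+\ell+\sum_{n\ge2}h_ne^{-k_ny}f_n(z).\tag{20}$$

Here $h_n$ is the residue of $Z(p)/p^2$ at $p=-k_n$, and

$$Z(p)=\prod_{j\ge1}\frac{1+p/\mu_j}{1+p/k_{j+1}},\qquad \boxed{\;\ell=\frac1{d-1}-\sum_{n\ge2}\frac1{k_n}\;}\tag{21}$$

The constant $\ell$ is the Milne extrapolation length of the ABP: seen from far away, the wall appears set back by $\ell\,v_0/D_R$. In two dimensions $\ell=1-2\sum q^{-1}$. The sum runs over all $q>0$ at which one of the Mathieu characteristic values $a_2(q),a_4(q),\dots$ vanishes.

### 2.2 ABP with resetting

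Let position and orientation be reset to their initial values at rate $r$. Equations (1) and (13) give

$$T_r=\frac1r\left[\Big(\sum_{n\ge1}c_ne^{-k_ny}f_n(z)\Big)^{-1}-1\right],\tag{22}$$

evaluated at $s=r$ and $\varphi=1$. This is exact for every $r$, $y$ and $z$. If the orientation is drawn afresh from a fixed distribution at the start and at each reset, $f_n(z)$ is replaced by its average.

At small $r$, Eq. (18) gives $T_r\simeq h(y,z)/\sqrt{Dr}$. For $z=0$ and $y\to0$ we have $T_r\simeq y^{1/6}\tilde{\mathcal F}(r)$, which joins this $r^{-1/2}$ law to the $r^{-3/4}$ law of Ref. [1]. The stretched exponential $\ln T_r\sim r^{3/4}$ found there holds only in an intermediate window, since $\tau\ge y$ forces $T_r\ge(e^{ry}-1)/r$.

**Targets of finite size.** The wall solution also determines the leading effect of activity on the search for a bounded target, a geometry listed as open in Ref. [1]. Fix a compact target with smooth boundary and outward normal $\boldsymbol\nu$. Take $v_0=1/\epsilon$ and $D_R=1/\epsilon^2$, so that $D$ stays fixed and the persistence length is $\epsilon$.

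Let $F_0$ and $F_1$ be the bounded solutions of $D\nabla^2F=rF$ outside the target, with boundary values $1$ and $\boldsymbol\nu\cdot\nabla F_0$, respectively. Appendix E proves that, for a fixed starting point outside the target,

$$\tilde F(r)=F_0+\epsilon\left[\frac{\hat{\boldsymbol n}\cdot\nabla F_0}{d-1}+\ell\,F_1\right]+o(\epsilon),\tag{23}$$

with $\ell$ given by Eq. (21).

For a disc of radius $a$ in the plane, $F_0=K_0(\kappa\rho)/K_0(\kappa a)$. Here $\kappa=\sqrt{r/D}$ and $\rho$ is the initial distance from the centre. If the initial orientation makes an angle $\vartheta$ with the outward radial direction, then

$$1+rT_r=\frac{K_0(\kappa a)}{K_0(\kappa\rho)}\left\{1+\epsilon\kappa\left[\ell\,\frac{K_1(\kappa a)}{K_0(\kappa a)}+\cos\vartheta\,\frac{K_1(\kappa\rho)}{K_0(\kappa\rho)}\right]+o(\epsilon)\right\}.\tag{24}$$

The methods of this section have several precursors. Half-range boundary problems were solved by complex-variable methods for Ornstein–Uhlenbeck velocities [13,14] and for classes of Sturm–Liouville operators [15,16], and eigenvalue products of the type (8) come from that literature. Cutting an additive functional at the zeros of its velocity is the approach of Isozaki [17], McGill [18], and Berger, Béthencourt and Tardif [19]. McGill proved small-distance asymptotics for Brownian functionals, and Ref. [19] proves long-time laws of the form (19), both in terms of a renewal function that is not explicit in general. The process $Y$ belongs to the meromorphic class of Ref. [20]. Extrapolation lengths written as sums over poles and zeros are known for random walks [21], and the corrector method behind Eq. (23) is classical in transport theory [22]. For ABPs, stationary boundary layers were studied in Ref. [23]. To our knowledge, the explicit results (13), (16) and (20)–(24) for the ABP are new.

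## 3 Direction reversing active Brownian particles

A direction reversing active Brownian particle (DRABP) moves like an ABP, but also reverses its velocity, $z\to-z$, at rate $\gamma$ [1]. The normal velocity can now change sign without passing through zero. This case is excluded by the hypotheses of Ref. [19], and the derivation of Eq. (12) no longer applies.

An exact relation nevertheless holds for every $\gamma$. It involves the survival probability $Q_0(z,t)$ of a particle that starts on the wall with $z>0$. We derive it by splitting a path at its minimum, a classical device in fluctuation theory.

Consider a free DRABP with stationary initial orientation, stopped at the exponential time $t_s$. The minimum of $y(t)$ is almost surely attained only once, because the displacement over any interval has a continuous law given the values of $z$ at its ends. The minimum occurs at an endpoint, at a reversal, or at a zero of $z$.

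The process $z(t)$ is reversible and symmetric under $z\to-z$. Hence, seen from an instant with velocity $-z$, the past of $y$ is distributed as a forward path started with velocity $z$. The two endpoints together, and the reversals, therefore carry the minimum with probabilities

$$\Pi_{\rm end}=\frac sm\int_0^1\tilde Q_0\,w\,dz,\qquad \Pi_{\rm rev}=\frac{\gamma s}{2m}\int_0^1\tilde Q_0^2\,w\,dz .\tag{25}$$

In the second expression, $\gamma w/(2m)$ is the rate density of reversals from $-z$ to $z$. The past contributes the factor $\tilde Q_0$ and the future contributes $s\tilde Q_0$.

It remains to find the probability $\Pi_0$ that the minimum occurs at a zero of $z$. Let $\Lambda_\delta$ be the local time at $z=0$ accumulated while $y(t)$ is within $\delta$ of its overall minimum. We compute $\langle\Lambda_\delta\rangle$ in two ways.

First, local time accumulates at the mean rate $1/(2m)$. An instant contributes if neither its past nor its future descends by $\delta$. The same splitting as before gives

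$$\langle\Lambda_\delta\rangle=\frac s{2m}\,\tilde Q(\delta,0,s)^2 .\tag{26}$$

Second, cut the path at the reversals. Each piece is an ABP run for an exponential time of rate $s+\gamma$. In a piece that visits $z=0$, consider the stretch between the first and the last zero. In local time, its displacement is the process $Y$ of Sec. 2.1 on $[0,\zeta]$, with $s$ replaced by $s+\gamma$. It is independent of the displacements before and after the stretch, on which we now condition.

Let the earlier path reach a depth $b_1\ge0$ below the start of the stretch, and the later path a depth $b_2\ge0$ below its end. The stretch contains the overall minimum with probability $\mathrm{Prob}(I>b_1)\,\mathrm{Prob}(J>b_2)$.

To find its contribution to $\Lambda_\delta$, we use the identity

$$\Big\langle\int_0^\zeta H(l,\zeta-l)\,dl\Big\rangle=\frac{\langle H(\zeta_1,\zeta_2)\rangle}{\Psi(0)},$$

where $H\ge0$ and $\zeta_1,\zeta_2$ are independent copies of $\zeta$. The parts of $Y$ before and after $l$ are independent, and the reversed first part is again a copy of $Y$. The mean contribution is therefore $P_\delta(b_1)P_\delta(b_2)/\Psi(0)$, where

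$$P_\delta(b)=\mathrm{Prob}(I<\delta,\;J>b+I-\delta).$$

The ratio $P_\delta(b)/\mathrm{Prob}(I<\delta)$ is at most one, and tends to $\mathrm{Prob}(J>b)$ as $\delta\to0$. The number of pieces has finite mean, so we may sum over them by dominated convergence. Using Eq. (15),

$$\langle\Lambda_\delta\rangle\simeq\frac{\mathrm{Prob}(I<\delta)^2}{\Psi(0)}\,\Pi_0\simeq\frac{C^2}2\,\delta^{1/3}\,\Pi_0 .\tag{27}$$

The rate $s+\gamma$ has cancelled from the prefactor. Moreover $\Pi_0>0$, because $I$ and $J$ are unbounded.

Comparing Eqs. (26) and (27), we see that $\tilde{\mathcal F}_\gamma(s)=\lim_{y\to0}y^{-1/6}\tilde Q(y,0,s)$ exists and equals $C\sqrt{m\Pi_0/s}>0$. Finally, $\Pi_0=1-\Pi_{\rm end}-\Pi_{\rm rev}$ gives the sum rule

$$\boxed{\;\tilde{\mathcal F}_\gamma(s)^2=C^2\int_0^1\left[\frac1s-\tilde Q_0(z,s)-\frac\gamma2\,\tilde Q_0(z,s)^2\right]w\,dz\;}\tag{28}$$

for all $\gamma\ge0$, $s>0$ and $d\ge2$. At $\gamma=0$ it relates the survival of an ABP launched parallel to the wall to that of ABPs launched away from it.

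For an RTP there are no smooth turning points, so $\Pi_0=0$. Setting the bracket to zero gives $\tilde Q_0=[\sqrt{s(s+2\gamma)}-s]/(\gamma s)$, the known one-dimensional result [1,3], which is related to the Sparre Andersen theorem [24]. Equation (28) shows how rotational diffusion modifies that identity.

### 3.1 DRABP with resetting

Let the particle be reset to its initial state $(y,0)$ at rate $r$. Equation (1) and the bound $\Pi_0\le1$ give

$$\lim_{y\to0}y^{-1/6}\,T_r=\tilde{\mathcal F}_\gamma(r),\qquad 0<\tilde{\mathcal F}_\gamma(r)\le C\sqrt{m/r}.\tag{29}$$

In Ref. [1] the power $y^{1/6}$ is obtained for $r\gg\gamma,D_R$. Equation (29) shows that it holds at all rates, with an upper bound on the amplitude that does not depend on $\gamma$. In particular, the white-noise description of the regime $D_R\ll r\ll\gamma$, which gives $T_r\propto y\ln(1/y)$ at small $y$, must fail sufficiently close to the wall.

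## 4 Conclusion and outlook

We have solved the first-passage problem of an ABP at a flat absorbing wall, for all initial conditions and all $d\ge2$. The solution gives the mean search time at every resetting rate, the crossover between the two persistence exponents, and the extrapolation length. That length fixes the first activity correction for smooth finite targets. For the DRABP we have established the $y^{1/6}$ law and a sum rule at every reversal rate.

Several questions remain open. The sum rule constrains the survival probability of the DRABP but does not determine it. The result for finite targets is first order in the persistence length, and we have not shown that the optimal resetting rate is unique. Translational noise and chirality both break the reduction to a single Lévy process. For chiral particles in the plane the two grazing directions become inequivalent, which leads to a $2\times2$ matrix factorization.

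## 5 Appendix

### A. The product formula

Put $z=\cos\vartheta$ with $0\le\vartheta\le\pi/2$. The equation for $G$ becomes

$$G(\vartheta)=1+\int_0^\vartheta d\vartheta_1\int_0^{\vartheta_1}d\vartheta_2\Big(\frac{\sin\vartheta_2}{\sin\vartheta_1}\Big)^{d-2}(s+p\cos\vartheta_2)\,G(\vartheta_2).$$

The ratio of sines is at most one. Iteration shows that $G$ is entire in $(p,s)$, with $|G|\le\cosh\big(\frac\pi2\sqrt{|s|+|p|}\big)$.

Thus $G(0;p)$ and $G'(0;p)=-\int_0^1(s+pz)Gw\,dz$ have order at most $1/2$ in $p$. They have no common zero, so by Eq. (6) the zeros of $G(0;p)$ are simple. Hadamard's theorem gives $\sum_j1/\mu_j<\infty$ and

$$G(0;p)=G(0;0)\prod_j(1+p/\mu_j).\tag{30}$$

The function $\Psi(p)G(0;p)G(0;-p)$ is also entire of order at most $1/2$, with simple zeros exactly at $\pm k_n$. Factorizing it in the same way proves Eq. (8).

### B. Small distances

For $p>0$, Dirichlet's principle reads

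$$\Phi(p)=\min_{g(0)=1}\int_0^1\big[(1-z^2)g'^2+(s+pz)g^2\big]w\,dz .$$

Substitute $z=p^{-1/3}x$ and let $p\to\infty$. Compactly supported trial functions give an upper bound. Restricting the integral to $x\le M$, and then letting $M\to\infty$, gives the matching lower bound. Hence

$$p^{-1/3}\Phi(p)\to\min_{g(0)=1}\int_0^\infty(g'^2+xg^2)\,dx=-\frac{\mathrm{Ai}'(0)}{\mathrm{Ai}(0)}=\frac{3^{1/3}\Gamma(2/3)}{\Gamma(1/3)}\equiv\alpha .$$

By Eq. (6), the functions $p\mapsto\Phi(kp)/\Phi(k)$ are bounded on compact subsets of $\mathbb C\setminus(-\infty,0]$, uniformly in $k>0$. By Vitali's theorem they converge there to $p^{1/3}$ as $k\to\infty$. Taking $p=\pm i$ gives $\Psi(ik)\simeq\sqrt3\,\alpha\,k^{1/3}$.

Next, apply the identity $\int_0^\infty\ln(1+c^2x^2)\,dx/(1+x^2)=\pi\ln(1+c)$ to each factor of Eq. (8). The terms all have one sign, so they can be summed:

$$\ln X(p)=-\frac1\pi\int_0^\infty\frac{dx}{1+x^2}\,\ln\frac{\Psi(ipx)}{\Psi(0)} .$$

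The ratio $\Psi(ik)/(1+k)^{1/3}$ is bounded above and away from zero, and $\int_0^\infty\ln x\,dx/(1+x^2)=0$. Dominated convergence gives

$$X(p)\simeq\left[\frac{2\Phi(0)}{\sqrt3\,\alpha}\right]^{1/2}p^{-1/6}\qquad(p\to\infty).$$

Karamata's theorem now yields Eq. (15) with $C=[2/(\sqrt3\alpha)]^{1/2}/\Gamma(7/6)$. The reflection and duplication formulas reduce this to the stated value.

To pass to the time domain, we use the continuity theorem for Laplace transforms [12]. The measures $y^{-1/6}Q(y,0,t)\,dt$ converge, and the limit has no atom at $t=0$ because $\tilde{\mathcal F}(\infty)=0$. The densities are monotone, so they converge at each continuity point of a monotone limit $\mathcal F$.

Finally, $\mathcal F$ is continuous. By Hörmander's theorem [25], the free displacement over any time of at least $t_0$ has a density bounded by a constant $c(t_0)$, uniformly in the initial orientation. Absorption during $(t,t+\eta]$ requires $0<y(t)\le\eta$. The Markov property at $t_0$ then gives $Q(t)-Q(t+\eta)\le c(t_0)\,\eta\,Q(t_0)$ for $t\ge2t_0$, and this bound passes to the limit.

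### C. Expansion of bounded solutions

The operator $z\partial_y+\Delta_S$ satisfies Hörmander's bracket condition, since $z$ and its gradient on the sphere never vanish together. Hence $u$ is smooth for $y>0$ [25].

Let $\mathcal H$ be the Hilbert space with norm

$$\|f\|^2=\int_{-1}^1\big[(1-z^2)f'^2+sf^2\big]w\,dz .$$

On $\mathcal H$ the operator $\mathcal K=(s-L)^{-1}z$ represents the form $\int_{-1}^1zfg\,w\,dz$. It is self-adjoint and injective, and it is compact by Rellich's theorem. Its eigenfunctions $f_n(\pm z)$, with eigenvalues $\mp1/k_n$, therefore form an orthogonal basis.

Equation (3) reads $\mathcal K\partial_yu=u$. The component of $u$ along $f_n(\pm z)$ is thus proportional to $e^{\mp k_ny}$. The component along an eigenfunction $f$ is also proportional to $\int u\,(s-L)f\,w\,dz$, which is bounded in $y$. The growing components must vanish, leaving $u=\sum_nc_ne^{-k_ny}f_n$.

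For any $\delta>0$ we have $|c_n|e^{-k_n\delta}\|f_n\|\le\|u(\delta,\cdot)\|$. Elliptic regularity on the sphere bounds $\max|f_n|/\|f_n\|$ by a polynomial in $k_n$. Since $\sum_n1/k_n<\infty$, the series converges absolutely and uniformly for $y\ge2\delta$.

In the Laplace transform of $u(y,0)$, the interval $0<y<1$ contributes an entire function of $p$. The remainder can be integrated term by term. The residue at $p=-k_n$ is therefore $c_n$.

### D. The long-time amplitude

The function $B$ of Eq. (18) is a bounded solution of Eq. (3) with $s=0$. Write $[f]=\int_{-1}^1fw\,dz$. Then $\partial_y[zB]=0$ and $\partial_y[z^2B]=(d-1)[zB]$. Boundedness forces $[zB]=0$ and $[z^2B]=\ell\,[z^2]$ for some constant $\ell$.

Thus $B-\ell$ lies in the subspace defined by $[zf]=[z^2f]=0$. On this subspace the norm of Appendix C remains nondegenerate at $s=0$. Define $\mathcal Kf=g$ by $-Lg=zf$ and $[z^2g]=0$. Then $[zg]=[z^2f]/(d-1)=0$, so $\mathcal K$ preserves the subspace. The argument of Appendix C applies, with eigenfunctions $f_n(\pm z)$ for $n\ge2$, and gives the form (20).

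To identify the coefficients, let $s\to0$. The numbers $\mu_j$ and $k_{j+1}$ converge to their values at $s=0$, by Hurwitz's theorem. By Eq. (7), the factors of $Z(p)$ with $j>N$ contribute between $0$ and $p/\mu_{N+1}$ to its logarithm for $p>0$. Since $\mu_{N+1}$ increases with $s$, this is small uniformly in $s$. Hence $X(p)/k_1\to Z(p)/p$.

In particular $J\to\infty$ in probability, while $W$ converges in law, so $\chi\to1$. By Eq. (14), the Laplace transform in $y$ of $1-\tilde F(y,0,s)$ lies between $\chi X(p)/p$ and $X(p)/p$. The martingale identity above Eq. (18) bounds $(1-\tilde F)/k_1$ by a constant times $1+y$. Dominated convergence gives

$$\int_0^\infty e^{-py}h(y,0)\,dy=\frac{Z(p)}{p^2}.$$

The poles at $-k_n$ give $h_n$. The pole at the origin gives $\ell=Z'(0)=\sum_j(1/\mu_j-1/k_{j+1})$.

At $s=0$ we have $G=1+p(1-z)/(d-1)+O(p^2)$. Comparison with Eq. (30) shows that $\sum_j1/\mu_j=1/(d-1)$, which proves Eq. (21).

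### E. Finite targets

The generator is $\mathcal L_\epsilon=\epsilon^{-1}\hat{\boldsymbol n}\cdot\nabla+\epsilon^{-2}\Delta_S$. Let $\phi$ be $F_0$ or $F_1$. All derivatives of $\phi$ are bounded up to the boundary. Define

$$\phi_1=\frac{\hat{\boldsymbol n}\cdot\nabla\phi}{d-1},\qquad \Delta_S\phi_2=r\phi-\hat{\boldsymbol n}\cdot\nabla\phi_1,\qquad \Delta_S\phi_3=r\phi_1-\hat{\boldsymbol n}\cdot\nabla\phi_2,$$

with $\phi_2$ and $\phi_3$ of zero angular mean. The equation for $\phi_2$ is solvable because $D\nabla^2\phi=r\phi$. The equation for $\phi_3$ is solvable because its right side is odd in $\hat{\boldsymbol n}$.

By construction, $(\mathcal L_\epsilon-r)(\phi+\epsilon\phi_1+\epsilon^2\phi_2+\epsilon^3\phi_3)=O(\epsilon^2)$ uniformly. Dynkin's formula gives

$$\phi+\epsilon\phi_1=\big\langle e^{-r\tau}(\phi+\epsilon\phi_1)_\tau\big\rangle+O(\epsilon^2),$$

where the subscript denotes evaluation at absorption. Put $\psi=\boldsymbol\nu\cdot\nabla F_0$ on the boundary, where $\nabla F_0=\psi\boldsymbol\nu$. The two choices of $\phi$ yield

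$$\tilde F=F_0+\frac\epsilon{d-1}\Big[\hat{\boldsymbol n}\cdot\nabla F_0-\big\langle e^{-r\tau}(\psi\,\hat{\boldsymbol n}\cdot\boldsymbol\nu)_\tau\big\rangle\Big]+O(\epsilon^2),\qquad \langle e^{-r\tau}\psi_\tau\rangle=F_1+O(\epsilon).$$

Equation (23) follows once we show that

$$E_\epsilon\equiv\big\langle e^{-r\tau}\psi_\tau\,\big[(\hat{\boldsymbol n}\cdot\boldsymbol\nu)_\tau+(d-1)\ell\big]\big\rangle\to0 .$$

Fix $M>0$, and apply the strong Markov property when the particle first comes within $M\epsilon$ of the target. Rescale lengths by $\epsilon$ and time by $\epsilon^2$. The particle becomes the ABP of Sec. 2.1 at distance $M$ from a surface that converges locally to its tangent plane.

The trajectory reaches this plane in finite time and crosses it immediately. This is clear if $z(\tau)<0$. If $z(\tau)=0$, it follows because $I>0$ almost surely for every $s$. The hitting time and orientation for the curved surface therefore converge almost surely to those for the plane. The same holds along any convergent sequence of boundary points and initial orientations, so the expectations converge uniformly. Consequently,

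$$\limsup_{\epsilon\to0}|E_\epsilon|\le(d-1)\,\max|\psi|\;\max_z|B(M,z)-\ell| .$$

By Eq. (20), the right side vanishes as $M\to\infty$. This proves Eq. (23).
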